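\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\syl}{\operatorname{Syl}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\A}{\mathbb{A}^1}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[A $p$-Local Characterization of Groups of Lie Type]{A $p$-Local Characterization of Groups of Lie Type in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We identify the simple groups of Lie type in characteristic $p$ and of rank at least three, other than $\PSL_4(p)$, from their $p$-fusion among the groups of local characteristic $p$. Over a non-prime field, parabolic characteristic $p$ is enough. The main step is to show that, with a few families of small rank excluded, a group of Lie type in characteristic $p$ is never strongly $p$-embedded. We use neither the classification of the finite simple groups nor a $\mathcal K$-group hypothesis. Their place is taken by a rigidity property of Galois covers of the affine line.
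\end{abstract}

\maketitle

\section{Introduction}

In 1971 Bender \cite{Bender} determined the finite groups with a strongly $2$-embedded subgroup. Holt \cite{Holt} later treated the transitive groups in which one $2$-central involution fixes a unique point. These theorems are the usual means of proving that a subgroup $H$, built from local data inside an unknown group $G$, is the whole of $G$. For odd primes, comparable results have been available only from the classification of the finite simple groups or under a $\mathcal K$-group hypothesis, that is, an assumption that suitable subgroups of $G$ have known composition factors.

The difficulty arises regularly in $p$-local characterizations. When Astill \cite{Astill} identifies the Harada--Norton group from one $3$-local subgroup, she builds a subgroup of an involution centralizer which is either strongly $3$-embedded or everything. A $2$-local argument special to that configuration decides between the two. Her work belongs to the programme on groups of local and parabolic characteristic $p$ \cite{MSS}. The generic outcome of that programme is a subgroup $H$ of Lie type, and the last task is to prove that $G=H$ (see the introduction to \cite{PS3}).

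The closest earlier work is that of Parker and Stroth \cite{PS1,PS2}. They show that a group of Lie type in characteristic $p$ and of rank at least two, other than $\PSL_3(p)$, is not strongly $p$-embedded in a group whose $2$-local subgroups are all $\mathcal K$-groups. (Corollary 1.4 of \cite{PS1} does not repeat this assumption, but is deduced from theorems which make it.) The memoir \cite{PPSS} carries out the identification under $\mathcal K$-group hypotheses. We make no such assumption, and work with the following hypothesis.

\begin{hyp}\label{hyp}
Let $p$ be an odd prime and let $H$ be a subgroup of a group $G$ such that $L:=F^*(H)$ is a simple group of Lie type over a field of odd order $q$. Suppose that we are in one of two cases.

\smallskip\noindent Case I.
\begin{enumerate}[$(i)$]
\item $p$ does not divide $|H\cap H^g|$ for any $g\in G\setminus H$;
\item $p$ divides $q(q^2-1)$;
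\item $L$ has Lie rank at least two and $L\not\cong\PSL_3(q)$; and
\item if $\SL_2(q)$ has cyclic Sylow $p$-subgroups, then $L$ is not $\PSp_4(q)$, $\PSL_4(q)$, $\PSU_4(q)$, or $\mathrm G_2(q)$ with $3\mid q$.
\end{enumerate}

\noindent Case II.
\begin{enumerate}[$(i)$]
\item $C_G(z)\leq H$ and $z^G\cap H=z^H$ for each long root element $z$ of $L$;
\item $q=p^a$ with $a\geq2$, and $p$ does not divide $|H:L|$; and
\item $L$ has Lie rank at least three.
\end{enumerate}
\end{hyp}

\begin{thm}\label{main}
If Hypothesis \ref{hyp} holds, then $G=H$.
\end{thm}

Case I corresponds to Bender's hypothesis and Case II to Holt's. When $p=3$, condition $(ii)$ of Case I holds for every $q$. Theorem \ref{main} gives the characterization of the title.

\begin{thm}\label{char}
Let $p$ be an odd prime and let $L$ be a simple group of Lie type of rank at least three over a field of order $q=p^a$. Let $G$ be a group whose $p$-fusion system is isomorphic to that of $L$. Suppose that either
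\begin{enumerate}[$(i)$]
\item $q>p$ and $G$ has parabolic characteristic $p$; or
\item $q=p$, $L\not\cong\PSL_4(p)$ and $G$ has local characteristic $p$.
\end{enumerate}
Then $G\cong L$.
\end{thm}

Both theorems rest on a statement about arbitrary finite groups.

\begin{thm}\label{general}
Let $p$ be a prime and let $H$ be strongly $p$-embedded in a group $G$. Then $H$ has a non-trivial $p$-subgroup $P$ and a $p'$-element $c\in N_H(P)$ such that, with $U:=\Omega_1(\mathbf Z(P))$,
\begin{enumerate}[$(i)$]
\item $c$ acts irreducibly on $U$, as an automorphism of order at least $|U|/p$; and
\item $U$ lies in every $P\gen c$-invariant subgroup of $G$ of order divisible by $p$.
\end{enumerate}
\end{thm}

As with other local characterizations, Theorems \ref{main} and \ref{char} could be checked against the classification. What we prove is that they hold independently of it. The one recognition theorem that we need is Aschbacher's Classical Involution Theorem. We do not obtain a full analogue of Bender's theorem, and the families excluded in Case I are beyond our method. For example, in the groups of $(iv)$ the relevant centralizer has two commuting factors which may be interchanged, and this does happen in the strongly $p$-embedded subgroup of $\mathrm{Alt}(2p)$.

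The group $P\gen c$ is an inertia group. In Section \ref{covers} we consider $G$-covers of the affine line in characteristic $p$ which do not come from $H$. We show that those with the least ramification cannot vary in a family, except by a change of coordinate. In Section \ref{inertia} we see that a failure of Theorem \ref{general} would make such a cover vary. In Section \ref{centralizer} we apply Theorem \ref{general} to the centralizer of a classical involution $t$ of $L$ and obtain $C_G(t)\leq H$. We identify $G$ in Section \ref{identify}.

Several geometric ideas are borrowed. Producing covers by reduction from characteristic zero goes back to Raynaud \cite{Ray94}, and the estimates in Lemmas \ref{hole} and \ref{exist} are modelled on the vanishing cycles formula of \cite{Ray99,Wewers}. Pries \cite{Pries} deforms wild covers and studies their degenerations when $p$ divides $|G|$ once. The convexity of radii of convergence is familiar from $p$-adic differential equations \cite{Kedlaya}. The determinant argument in Lemma \ref{rigid} is that of the P\'olya--Bertrandias rationality criterion \cite{Amice}, and criteria of this kind were applied to covers by Harbater \cite{Har88}.

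Apart from absolute Galois groups and the like, all groups are finite. A proper subgroup $H$ of $G$ is strongly $p$-embedded if $p$ divides $|H|$ but not $|H\cap H^g|$ for $g\notin H$. A group $N$ has characteristic $p$ if $C_N(O_p(N))\leq O_p(N)$. A group has local characteristic $p$ if all its $p$-local subgroups have characteristic $p$, and parabolic characteristic $p$ if those containing a Sylow $p$-subgroup do. For twisted groups, $q$ is as in $\PSU_n(q)$ and the rank is that of the $BN$-pair. We write $\mathbf Z(N)$ for the centre of $N$ and $k$ for an algebraic closure of $\mathbb F_p$. The coordinate on $\A$ is $x$.

\section{Preliminary Results}

\begin{thm}[Aschbacher]\cite[Corollary III]{Asch}\label{classical}
Suppose that $F^*(G)$ is simple and that $t\in G$ is an involution. If $t$ lies in a subnormal subgroup of $C_G(t)$ isomorphic to $\SL_2(q)$ with $q$ odd, then $F^*(G)$ is a group of Lie type in odd characteristic or is $\mathrm M_{11}$.
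\end{thm}

The next two lemmas record properties of the groups of Lie type themselves.

\begin{lemma}\cite[3.2.8, 4.2.2, 4.5.1]{GLS3}\label{components}
Let $L\not\cong\PSL_3(q)$ be a simple group of Lie type of rank at least two over a field of odd order $q$ and characteristic $\ell$. Let $J\cong\SL_2(q)$ be generated by two opposite long root subgroups and let $t$ be its involution. Then $O^{\ell'}(C_L(t))=AB$, where $A$ and $B$ are commuting normal subgroups of $C_{\aut(L)}(t)$, and $A$ is a central product of $n$ copies $J=J_1,\dots,J_n$ of $\SL_2(q)$ which are permuted by $C_{\aut(L)}(t)$. Moreover the following hold.
\begin{enumerate}[$(i)$]
\item If $L$ is $\PSp_4(q)$, $\PSL_4(q)$, $\PSU_4(q)$, or $\mathrm G_2(q)$ with $\ell=3$, then $n=2$ and $B=1$. If $L$ is $\mathrm P\Omega_8^+(q)$, then $n=4$ and $B=1$.
\item Otherwise $n\leq2$ and $|\PSL_2(q)|$ divides $|B|$.
\item If $L$ has rank at least three, then the elements of order $\ell$ in each $J_i$ are long root elements, and either $n\geq2$ or $B$ contains a long root element.
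\end{enumerate}
\end{lemma}

\begin{lemma}\cite[2.6.7, 4.2.2, 7.6.1, 7.6.2]{GLS3}\label{known}
Let $p$ be odd and let $M$ be a simple group of Lie type in odd characteristic or $\mathrm M_{11}$.
\begin{enumerate}[$(i)$]
\item If $M$ has $p$-rank at least two, then every strongly $p$-embedded subgroup of $M$ is soluble.
\item If an involution centralizer in $M$ has a subnormal subgroup $\SL_2(p^a)$ with $a\geq2$, then $M$ is of Lie type in characteristic $p$. In this case $O_p(N)\neq1$ for every proper subgroup $N$ containing a Sylow $p$-subgroup of $M$.
\end{enumerate}
\end{lemma}

By a \emph{$G$-cover} we mean a finite \'etale $G$-torsor, which need not be connected. Its monodromy group is the stabilizer of a connected component.

\begin{thm}[Raynaud]\cite{Ray94}\label{raynaud}
A group is the monodromy group of a cover of $\A_k$ if and only if it is generated by $p$-elements.
\end{thm}

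\begin{thm}[Harbater]\cite[Section 3.2]{Har03}\label{patch}
To give a finite scheme over $\mathbb P^1_{k[[b]]}$ is equivalent to giving finite algebras over $k[x][[b]]$ and $k[[1/x]][[b]]$, together with an isomorphism between them over $k((1/x))[[b]]$.
\end{thm}

A \emph{germ} over a field $F\supseteq k$ is a cover of $\spec F((1/x))$. Germs and their isomorphisms are defined on punctured \'etale neighbourhoods of $\infty$. When $F$ is algebraically closed, the monodromy group of a germ is called its inertia group. It has the form $P\gen c$, with $P$ a normal $p$-subgroup and $c$ a $p'$-element. The \emph{slope} of the germ is its largest ramification break in the upper numbering, and is $0$ when $P=1$. It lies in $|G|^{-1}\mathbb Z$ for a $G$-germ. The slope of a cover is that of its germ at $\infty$.

A \emph{valued field} will be complete, non-archimedean and algebraically closed. Given a cover of part of the line over a valued field, and a point $a$ in any valued extension, we let $\rho(a)$ be the radius of the largest open disc about $a$ over which the cover is trivial.

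\begin{lemma}\label{radius}
Let $\K$ be a valued field of residue characteristic $p$.
\begin{enumerate}[$(i)$]
\item Suppose that a cover of a Zariski open subset of $\A_\K$ is unramified at the Gauss norm, and that the residual cover has slope $\sigma$. Then $\min\{\rho(a),|a|\}=|a|^{1-\sigma}$ whenever $|a|>1$ is close enough to $1$.
\item A germ of slope $\sigma$ over an algebraically closed, trivially valued subfield of $\K$ defines a cover of $|x|>1$, and the same formula holds for all $|a|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $u=1/x$. Let $I$ be the inertia group of the germ in question and let $\pi$ be a uniformizer upstairs, lifted in $(i)$ to a function on the cover. For $1\neq g\in I$ let $i(g)$ be the order of vanishing of $g\pi-\pi$ on the germ. A component of the cover is an annulus with coordinate $\pi$ and stabilizer $I$, on which $|u|=|\pi|^{|I|}$ and $|g\pi-\pi|=|\pi|^{i(g)}$. In $(i)$ this holds over a thin annulus $1<|x|<r$ (see \cite[Section 2]{BL}). In $(ii)$ it holds over $|x|>1$, as all the series have trivially valued coefficients.

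Let $z$ be a point above $a$. The function $(u-u(z))/\prod_{g\in I}(\pi-\pi(gz))$ is a unit on the annulus. It has absolute value $1$ where $|\pi|>|\pi(z)|$, and hence everywhere. So for $\varepsilon\leq|\pi(z)|$ the disc $|\pi-\pi(z)|<\varepsilon$ is a component of the preimage of the open disc about $u(z)$ of radius $\varepsilon\prod_{g\neq1}\max\{\varepsilon,|\pi(z)|^{i(g)}\}$. It has degree one exactly when $\varepsilon\leq|\pi(z)|^j$, where $j=\max i(g)$ (and $j=1$ if $I=1$). Now $j+\sum_{g\neq1}i(g)=|I|(\sigma+1)$ by \cite[IV, Lemma 3]{Serre}. So the largest radius is $|a|^{-\sigma-1}$ in the coordinate $u$, and $|a|^{1-\sigma}$ in the coordinate $x$.
\end{proof}

From now on $\K$ is a spherically complete valued field with value group $\mathbb R_{>0}$ and residue field $k$. Such fields exist in characteristics $0$ and $p$. Every point of the Berkovich line over $\K$, other than the elements of $\K$, is then the Gauss point $\zeta_D$ of a closed disc $D=D(a,r)$. We write $|\cdot|_D$ for the corresponding norm. In a cover, the inertia group at $\zeta_D$ is a normal $p$-subgroup of the decomposition group. By \cite[3.4.1]{Berk}, covers of small neighbourhoods of $\zeta_D$ correspond to covers of its completed residue field.

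Let $X$ be a cover of $\A_\K$ or of $\A_\K\setminus\{0,1\}$. Its coordinate ring is free over that of the base, say with basis $\mathbf e$. The Hasse derivatives $\partial_n$ with respect to $x$ extend uniquely to $X$, and we define matrices $M_n$ of functions on the base by $\partial_n\mathbf e=M_n\mathbf e$. The series $\sum M_n(a)(x-a)^n$ gives the Taylor expansion of $\mathbf e$ on every sheet above $a$. It therefore converges on an open disc about $a$ in the base exactly when $X$ is trivial there. For $D=D(a,r)$ set
\[
\psi(D)=\limsup_{n}\frac1n\log|M_n|_D,\qquad \delta(D)=\max\{0,\psi(D)+\log r\}.
\]
Let $a'$ be a generic point of $D$, that is, a point of a valued extension with $|f(a')|=|f|_D$ for all $f\in\K[x]$. Then $\min\{\rho(a'),r\}=re^{-\delta(D)}$. In particular $\delta(D)$ is finite and does not depend on $\mathbf e$.

\begin{lemma}\label{depth}
Let $D=D(a,r)$.
\begin{enumerate}[$(i)$]
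\item We have $\delta(D)=0$ if and only if $X$ is unramified at $\zeta_D$. A cover of $D$ which is unramified at $\zeta_D$ extends to a cover of the standard formal model of $D$, and so reduces to a cover $X_D$ of $\A_k$.
\item If $\delta(D)=0$ and the residual cover has slope $\sigma$, then $\delta(D(a,re^\varepsilon))=\sigma\varepsilon$ for small $\varepsilon>0$.
\item $\delta(D(a,r))$ is a convex function of $\log r$ for $r_1\leq r\leq r_2$, provided that the annulus $r_1<|x-a|<r_2$ lies in the base.
\item Let $D_1$ and $D_2$ be discs of radius $re^{-\varepsilon}$ in distinct residue discs of $D$, and let $D_3=D(a,re^\varepsilon)$. If the base is $\A\setminus\{0,1\}$, assume that $0\in D_1$ and $1\in D_2$. If $\delta(D)>0$, then
\[3\delta(D)\leq\delta(D_1)+\delta(D_2)+\delta(D_3)+\varepsilon.\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The components over $|x-a'|<r$ are the formal fibres above a generic residue class, and their stabilizers are the inertia groups at $\zeta_D$. This gives the first statement. For the second, the power-bounded functions on the cover form a finite free module over those on $D$. Its discriminant is a unit on $D$ and has norm $1$, so it is a unit on the formal model.

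Part $(ii)$ is Lemma \ref{radius} $(i)$.

For $(iii)$ and $(iv)$, let $f$ be a function on the base. By factorizing $f$ we see that $\log|f|_{D(a,r)}$ is convex on the given interval, and that $3\log|f|_D\leq\sum_i\log|f|_{D_i}$. (For $f=x-a_0$ with $a_0\in D_1\cup D_2$ there is equality, so poles at these points do no harm.) Both properties pass to maxima and upper limits, and so hold for $\psi$. The statements about $\delta$ follow.
\end{proof}

\section{Determining the Covers of Least Slope}\label{covers}

In this section and the next, $p$ is any prime and $H$ is any strongly $p$-embedded subgroup of a group $G$. Let $\Omega$ be the set of cosets of $H$. Each non-trivial $p$-subgroup of $G$ fixes exactly one point of $\Omega$, and hence so does each subgroup with a non-trivial normal $p$-subgroup.

Let $X$ be a $G$-cover of $\A$ over an algebraically closed field containing $k$, and set $Y=X/H$. We say that $X$ is \emph{unconfined} if its monodromy group fixes no point of $\Omega$. Equivalently, $Y\to\A$ has no section.

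\begin{lemma}
There are unconfined covers of $\A_k$, and every unconfined cover has slope greater than $1$.
\end{lemma}

\begin{proof}
The normal subgroup $O^{p'}(G)$ fixes no point of $\Omega$, so the first claim follows from Theorem \ref{raynaud}. Suppose that a cover of $\A$ has monodromy group $M$, inertia group $I$ and slope at most $1$. The Riemann--Hurwitz formula gives
\[
-\frac2{|M|}\leq-2+\Big(1-\frac1{|I|}\Big)+\int_0^1\Big(1-\frac1{|I^u|}\Big)du\leq-\frac2{|I|}.
\]
Thus $M=I$. As $M$ is generated by $p$-elements, it is a $p$-group and fixes a point.
\end{proof}

Let $1+w$ be the least slope of an unconfined cover of $\A_k$, so that $w>0$. Now let $\K$ have characteristic $p$. A \emph{hole} of a $G$-cover $X$ of $\A_\K$ is a closed disc $D$ such that $\delta(D)=0$ and $X_D$ is unconfined.

\begin{lemma}\label{hole}
Let $X$ be an unconfined cover of $\A_\K$ of slope at most $1+w$. Then $X$ has exactly one hole $D$, and $Y$ has an analytic section over the complement of $D$.
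\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $\delta(D)>0$. The decomposition group at $\zeta_D$ fixes exactly one point of $\Omega$, so $Y$ has exactly one section near $\zeta_D$. By Lemma \ref{depth} $(iii)$, $\delta$ is continuous along concentric discs, so the same holds at nearby Gauss points. Hence a section of $Y$ over a residue disc of $D$ agrees, near the boundary, with the section at $\zeta_D$. The latter is already defined on all but finitely many residue discs. So it extends over all the residue discs on which $Y$ has a section.

Let $\mathcal S$ be the set of closed discs over which $Y$ has no section. There are only finitely many sections over a disc. So $Y$ has a section over any increasing union of discs not in $\mathcal S$. An entire function which is integral over $\K[x]$ is a polynomial, and $X$ is unconfined, so $\mathcal S\neq\emptyset$. A chain in $\mathcal S$ intersects in a point or a closed disc, and a section over either extends to a larger disc. Therefore every member of $\mathcal S$ contains a minimal member $D$. By the observation, $\delta(D)=0$. A section of $X_D/H$ would lift to $D$, so $D$ is a hole.

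If $D(a,r_0)$ is a hole, then by Lemma \ref{depth} $(ii)$ and $(iii)$ the function $\delta(D(a,r))$ increases with $\log r$ at a rate of at least $1+w$ for $r\geq r_0$. In particular, distinct holes are disjoint. Suppose that there are two, and let $D=D(a,r)$ be the smallest disc containing both. We apply Lemma \ref{depth} $(iv)$, with $\varepsilon$ small and with $D_1$ and $D_2$ containing the two holes. This gives
\[\delta(D_3)-\delta(D)\geq2(1+w)\varepsilon-\varepsilon=(1+2w)\varepsilon.\]
By convexity, $\delta(D(a,r'))\geq(1+2w)\log r'+O(1)$ as $r'\to\infty$.

On the other hand, let $\sigma$ be the slope of $X$. Give $\K(x)$ the absolute value $e^{\deg}$, which is trivial on $\K$, and apply Lemma \ref{radius} $(ii)$ at the point $x$. We obtain
\begin{equation}\label{degree}
\limsup_n\frac{\deg M_n}{n}=\sigma-1.
\end{equation}
Since $|M_n|_{D(a,r')}\leq|M_n|_{D(a,1)}\,r'^{\deg M_n}$ for $r'\geq1$, we get $\delta(D(a,r'))\leq\sigma\log r'+O(1)$. This contradicts $\sigma\leq1+w$.

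So there is just one hole $D=D(a,r_0)$, and every member of $\mathcal S$ contains it. For $r>r_0$ the observation provides a section of $Y$ over an open annulus containing $|x-a|=r$. These sections agree on overlaps by uniqueness, and together they give a section over $|x-a|>r_0$.
\end{proof}

We let $F$ be an algebraic closure of the rational function field $k(b)$.

\begin{lemma}\label{rigid}
Let $X$ be an unconfined cover of $\A_F$ of slope at most $1+w$. Then $X$ is the pullback of a cover of $\A_k$ along $x\mapsto\lambda x+a$, for some $\lambda\in F^\times$ and $a\in F$.
\end{lemma}

\begin{proof}
The cover is defined over the function field $F_0\subset F$ of a smooth projective curve $\mathcal C$ over $k$, and we enlarge $F_0$ as needed. For each place $v$ of $F_0$, with its usual normalization, embed $F$ in a field $\K$ whose absolute value extends $|\cdot|_v$. Let $D_v=D(a_v,r_v)$ be the hole given by Lemma \ref{hole}.

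For $v$ outside a finite set $\Sigma$, our basis spans an \'etale model of $X$ over $\mathcal O_v[x]$, so the $M_n$ have entries in $\mathcal O_v[x]$. By the Bertini--Noether theorem we may also assume that the geometric components of $Y$ stay irreducible on reduction at such $v$. Then $D_v=D(0,1)$ for $v\notin\Sigma$.

Each $D_v$ is defined over $F$. Indeed, consider the image of $\zeta_{D_v}$ in the Berkovich line over the completion of $F$. If this is not of type $2$, then its residue field is $k$, and so its decomposition group has a normal Sylow $p$-subgroup. The monodromy group of $X_{D_v}$ is a subgroup of it generated by $p$-elements, and so fixes a point of $\Omega$, a contradiction. Thus the image is the Gauss point of a disc defined over $F$. As $\K$ has residue field $k$, that disc is $D_v$. We may therefore assume that $a_v\in F_0$ and $r_v\in|F_0^\times|_v$ for all $v$. Set
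\[h=\sum_v\log r_v.\]

Suppose that $h>0$. By \eqref{degree}, there are infinitely many $n$ for which $M_n$ has a non-zero entry $f$. If $f$ has leading coefficient $f_0$, then $|f|_{D_v}\geq|f_0|_v\,r_v^{\deg f}$. The product formula gives
\[\sum_{v\in\Sigma}\log|M_n|_{D_v}\geq\sum_v\log|f|_{D_v}\geq h\deg f\geq0.\]
Hence $\sum_{v\in\Sigma}\psi(D_v)\geq0$. But $\delta(D_v)=0$ means that $\psi(D_v)\leq-\log r_v$, so this sum is at most $-h$, a contradiction.

Suppose that $h<0$. Choose a regular function $y$ on $Y$ which separates the points of the geometric generic fibre, and enlarge $\Sigma$ so that $y$ is integral over $\mathcal O_v[x]$ for $v\notin\Sigma$. The inertia group at $\infty$ fixes exactly one point of $\Omega$, so $Y$ has exactly one section over $F((1/x))$. Along it $y$ is a Laurent series $\sum y_jx^{-j}$, and we may assume that its coefficients lie in $F_0$. At each place, the section in Lemma \ref{hole} is meromorphic at $\infty$ and so is this one. The series therefore continues analytically to $|x-a_v|>r_v$.

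Let $\operatorname{res}$ denote the coefficient of $x^{-1}$, and set
\[\Delta_n=\det\big(\operatorname{res}(x^{i+j}y)\big)_{0\leq i,j<n}\in F_0.\]
By row and column operations, $\Delta_n$ is unchanged if $x^{i+j}$ is replaced by $(x-a_v)^{i+j}$. For $r>r_v$, Cauchy's estimate gives $|\operatorname{res}((x-a_v)^my)|_v=O(r^{m+1})$. Hence $\log|\Delta_n|_v\leq n^2\log r+O(n)$. For $v\notin\Sigma$, integrality and Cauchy's estimate with $r\to1$ give $|y_j|_v\leq1$, and so $|\Delta_n|_v\leq1$. As $h<0$, the product formula forces $\Delta_n=0$ for all large $n$. By Kronecker's theorem the series is a rational function. Then $Y$ has a section, which is again a contradiction.

So $h=0$. Divisor classes of degree zero on $\mathcal C$ have finite order, because $k$ is algebraic over $\mathbb F_p$. After enlarging $F_0$ and rescaling $x$, we may therefore assume that all $r_v$ are $1$. The ad\`ele $(a_v)$ now defines a class in $H^1(\mathcal C,\mathcal O_{\mathcal C})$. This class is annihilated by a non-zero polynomial in the Frobenius map, and so vanishes on a finite cover of $\mathcal C$. After enlarging $F_0$ and translating $x$, we have $D_v=D(0,1)$ for every $v$.

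Thus, after a last finite extension, $X$ is unramified at the generic point of every fibre of $\mathcal C\times\A\to\mathcal C$. By purity of the branch locus it extends to a cover of $\mathcal C\times\A$. As $\mathcal C$ is proper, $\pi_1(\mathcal C\times\A)=\pi_1(\mathcal C)\times\pi_1(\A)$ by \cite[X, 1.7]{SGA1}. Over $F$, the cover therefore comes from $\A_k$.
\end{proof}

\section{The Structure of the Inertia Group}\label{inertia}

We fix an unconfined cover $X_0$ of $\A_k$ of slope $1+w$. Let $I=P\gen c$ be its inertia group at $\infty$, chosen inside $H$, and let $\xi$ be the connected germ with group $I$. Set $U=\Omega_1(\mathbf Z(P))$, let $m$ be the order of $c$, and write $x=s^m$. Then $\xi$ is a $P$-cover of $\spec k((1/s))$ with a compatible action of $c$, and $c$ multiplies $s$ by a root of unity of order $m$.

Let $R$ be a $c$-invariant subgroup of $C_G(P)$. An \emph{$R$-twist} is an $R$-cover $\theta$ of $\spec k[s]$ with a compatible action of $\gen c$ such that
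\begin{enumerate}[$(i)$]
\item $c$ fixes a point above $s=0$; and
\item the $(R\rtimes\gen c)$-germ which $\theta$ defines over $k((1/x))$ has slope at most $1$.
\end{enumerate}
Let $\theta_b$ be the pullback of $\theta$ along $s\mapsto bs$. The fibre product of $\xi$ and $\theta_b$ over $k[b]((1/s))$ is a cover of $\spec k[b]((1/x))$ with group $(P\times R)\rtimes\gen c$. Multiplication is a homomorphism from this group to $G$, and we write $\xi*\theta_b$ for the induced $G$-cover. By $(i)$, its fibre at $b=0$ is the germ of $X_0$. By $(ii)$, its slope over $F$ is at most $1+w$.

\begin{lemma}\label{deform}
Let $\theta$ be an $R$-twist. Over $F$, the germ $\xi*\theta_b$ is the pullback of a germ over $k$ along a translation $x\mapsto x+a$.
\end{lemma}

\begin{proof}
Take the constant cover $X_0$ over $k[x][[b]]$, and the normalization of $k[[1/x]][[b]]$ in $\xi*\theta_b$. Over $k((1/x))[[b]]$ both are \'etale and they agree modulo $b$, so they are isomorphic as $G$-covers. Theorem \ref{patch} gives a finite scheme with $G$-action over $\mathbb P^1_{k[[b]]}$. Every component of its branch locus meets $b=0$, so this locus is the section $x=\infty$. We obtain a $G$-cover of $\A$ over $k[[b]]$ with germ $\xi*\theta_b$.

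Its geometric generic fibre is unconfined. For a section of the quotient by $H$, defined over a finite extension of $k((b))$, would extend by normality and give a section of $X_0/H$. The generic fibre, and the identification of its germ, are defined over a finitely generated $k(b)$-algebra. A general homomorphism from this algebra to $F$ yields, by Bertini--Noether, an unconfined cover of $\A_F$ with germ $\xi*\theta_b$. By Lemma \ref{rigid}, $\xi*\theta_b$ is the pullback of a germ $\xi_1$ over $k$ along some $x\mapsto\lambda x+a$.

It remains to show that $\lambda\in k$, as we may then absorb $\lambda$ into $\xi_1$. Take any absolute value on $F$ and apply Lemma \ref{radius} $(ii)$ at points $x$ with $|x|$ large. For $\theta_b$ the function $\rho(x)$ is bounded below, while for $\xi$ it is $|x|^{-w}$. So for $\xi*\theta_b$ it is $|x|^{-w}$. For the pullback of $\xi_1$ it is $|\lambda|^{-\sigma}|x|^{1-\sigma}$, where $\sigma$ is the slope of $\xi_1$. Hence $|\lambda|=1$ for every absolute value, and so $\lambda\in k$.
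\end{proof}

We shall use the fact that the absolute Galois group of $F((1/x))$ maps onto that of $k((1/x))$. It follows that if a germ over $k$ reduces over $F$ to a subgroup of $G$, then the reduction is defined over $k$.

\begin{lemma}\label{irreducible}
The element $c$ acts irreducibly on $U$, with order at least $|U|/p$.
\end{lemma}

\begin{proof}
By Artin--Schreier theory, the group of $U$-covers of $\spec F((1/s))$ is the direct sum of the spaces $(U\otimes F)s^n$ with $n>0$ and $p\nmid n$. Since $U$ is central in $P$, this group acts on the isomorphism classes of $P$-covers, and we write the action additively. Comparing homomorphisms from the Galois group gives the following.
\begin{equation}\label{constant}
\text{If $\xi'$ and $\xi'+\eta$ are both defined over $k$, then so is $\eta$.}
\end{equation}
The translation $x\mapsto x+a$ lifts to $T_a:s\mapsto s(1+a/x)^{1/m}$. If $n\leq m$, then $T_a(s^n)-s^n\in F[[1/s]]$, and so $T_a$ fixes every class in $(U\otimes F)s^n$.

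Suppose that $1\leq n\leq m$, that $p\nmid n$, and that $\eta=es^n\neq0$ is fixed by $c$, where $e\in U\otimes k$. The Artin--Schreier cover $\theta$ defined by $\eta$ is a $U$-twist of slope $n/m$. The germ $\xi*\theta_b$ reduces to $I$, and over $F((1/s))$ it is the $P$-cover $\xi+b^n\eta$. By Lemma \ref{deform},
\[\xi+b^n\eta\cong T_a^*\xi_2\]
for some $a\in F$ and some $P$-cover $\xi_2$ defined over $k$. Let $\gamma$ be a $k$-automorphism of $F$ with $\gamma(b)=b^2$. Then $\xi+b^{2n}\eta\cong T_{\gamma(a)}^*\xi_2$. With $a'=\gamma(a)-a$ we obtain
\[T_{a'}^*\xi\cong\xi+(b^{2n}-b^n)\eta.\]
By \eqref{constant}, $a'\notin k$. Applying a $k$-automorphism of $F$ which sends $a'$ to $b$, we find $\beta_\eta\in F\setminus k$ with $T_b^*\xi\cong\xi+\beta_\eta\eta$.

If $\eta'=e's^{n'}$ is another such element, then $\beta_\eta\eta-\beta_{\eta'}\eta'$ is defined over $k$ by \eqref{constant}. So $\eta$ and $\eta'$ are linearly dependent over $k$. Thus $\eta$ is unique up to a scalar.

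There is a root of unity $\omega$ of order $m$ such that $es^n$ is fixed by $c$ exactly when $c$ multiplies $e$ by $\omega^n$. Write the eigenvalues of $c$ on $U\otimes k$ as $\omega^n$ with $1\leq n\leq m$. We have shown that, counting multiplicities, at most one of the exponents $n$ is prime to $p$. The eigenvalues on any $c$-invariant subgroup of $U$ are closed under taking $p$-th roots, so their least exponent is prime to $p$. By Maschke's Theorem, $U$ is irreducible.

Let $|U|=p^f$ and let $n_0$ be the least exponent. The $f$ exponents are distinct, and each is $n_0$ times a power of $p$. Hence $n_0p^{f-1}\leq m$. The order of $\omega^{n_0}$ is at least $m/n_0\geq p^{f-1}$.
\end{proof}

When $c$ normalizes no non-trivial $p$-subgroup of $R$, Artin--Schreier theory does not supply an $R$-twist. We find one by reduction from characteristic zero.

\begin{lemma}\label{exist}
If $p$ divides $|R|$, then there is an $R$-twist of positive slope.
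\end{lemma}

\begin{proof}
Let $\K$ have characteristic zero. By the Riemann existence theorem there is an $(R\rtimes\gen c)$-cover $X$ of $\A_\K\setminus\{0,1\}$ whose branch cycle at $0$ is any chosen generator of $\gen c$, and whose branch cycle at $1$ is an element of $R$ of order $p$. Then $X/R$ is given by $s^m=x$. Identifying the $m$-th roots of unity in $\K$ and $k$, we choose the generator so that $c$ acts on $s$ as before.

Set $\delta_i(\tau)=\delta(D(i,e^\tau))$ for $i\in\{0,1\}$. Near a branch point, $X$ is a union of Kummer covers. For a Kummer cover, $\delta$ is constant on the discs about the branch point, and by Lemma \ref{depth} $(i)$ it is zero exactly when the degree is prime to $p$. So for $\tau\ll0$ we have $\delta_0=0$ while $\delta_1$ is a positive constant, and for $\tau\gg0$ the function $\delta_0$ is constant. By convexity, $\delta_0$ and $\delta_1$ are non-decreasing for $\tau\leq0$, and $\delta_0$ is non-increasing for $\tau\geq0$. In particular $\delta_0(0)=\delta_1(0)>0$. Lemma \ref{depth} $(iv)$ now gives
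\[3\delta_0(0)\leq\delta_0(-\varepsilon)+2\delta_0(0)+\varepsilon.\]
So the convex function $\delta_0$ increases at a rate of at most $1$ on $\tau\leq0$.

Let $\tau_0<0$ be the largest non-positive zero of $\delta_0$. By Lemma \ref{depth} $(i)$ and $(ii)$, $X$ is unramified at the Gauss point of $D(0,e^{\tau_0})$, and the residual cover has slope in $(0,1]$. Over the disc $|s|^m\leq e^{\tau_0}$ the cover $X$ extends to an $R$-cover, and $c$ fixes a point above $s=0$. Its reduction, which exists by Lemma \ref{depth} $(i)$, is the required twist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Part $(i)$ is Lemma \ref{irreducible}. Let $N\leq G$ be $I$-invariant of order divisible by $p$. If $N\cap P\neq1$, then $N\cap U\neq1$, and so $U\leq N$ by $(i)$.

Suppose that $N\cap P=1$ and set $R=C_N(P)$. As $P$ normalizes a Sylow $p$-subgroup of $N$, the order of $R$ is divisible by $p$. By Lemma \ref{exist} there is an $R$-twist $\theta$ of slope $\sigma>0$. The germ $\xi*\theta_b$ reduces to $PR\gen c$. Its quotient by $P$ is the germ induced from $\theta_b$ by the map $R\rtimes\gen c\to PR\gen c/P$. This map is injective on $R$, so the slope is still $\sigma$.

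Take an absolute value on $F$ with $|b|\neq1$. By Lemma \ref{radius} $(ii)$, the quotient germ has $\rho(x)=|b|^{-m\sigma}|x|^{1-\sigma}$ for large $|x|$. By Lemma \ref{deform} it is also a translate of a germ over $k$, and so has $\rho(x)=|x|^{1-\sigma}$. This contradiction proves $(ii)$.
\end{proof}

\section{The Structure of the Centralizer of $t$}\label{centralizer}

We first put Theorem \ref{general} into the form in which we use it.

\begin{lemma}\label{factors}
Let $p$ be odd, let $K$ be strongly $p$-embedded in some group, and let $P$, $c$ and $U$ be given by Theorem \ref{general}.
\begin{enumerate}[$(i)$]
\item If $V\neq1$ is an elementary abelian $p$-subgroup which is centralized by $P$ and normalized by $c$, then $V=U$.
\end{enumerate}
Suppose also that $A\trianglelefteq K$ is a central product of $n\in\{1,2,4\}$ copies $J_1,\dots,J_n$ of $\SL_2(q)$, $q$ odd, which are permuted by $K$. Then
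\begin{enumerate}[$(i)$]
\setcounter{enumi}{1}
\item $p$ does not divide $|C_K(A)|$;
\item $n\leq2$; and
\item if $n=2$ and the $p$-elements of $K$ induce inner automorphisms on $A$, then $\SL_2(q)$ has cyclic Sylow $p$-subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Every irreducible $\gen c$-summand of $V$ is $P\gen c$-invariant, and so contains $U$.

$(ii)$ We have $U\leq A$, and $A\cap C_K(A)$ is a $2$-group. So $U\nleq C_K(A)$, and the claim follows from Theorem \ref{general} $(ii)$.

$(iii)$ The product of the $J_i$ in any orbit of $P\gen c$ contains $U$, so there is only one orbit. As $n$ is a power of $2$, it follows that $P$ normalizes each $J_i$ and that $\gen c$ is transitive. Every $p$-element of $A$ is uniquely a product of $p$-elements of the $J_i$. Let $U_i$ be the projection of $U$ to $J_i$, and let $|U_i|=p^f$. By $(i)$, $U=U_1\times\dots\times U_n$.

Now $c^n$ acts on each $U_i$ with the same order, and this order is at most $p^f-1$. By Theorem \ref{general} $(i)$,
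\[p^{nf-1}\leq n(p^f-1).\]
Since $p\geq3$, either $n=1$, or $n=2$ and $f=1$.

$(iv)$ We may assume that $p$ divides $q$. Then $U_i$ lies in a unique Sylow $p$-subgroup $Z_i$ of $J_i$, which is elementary abelian of order $q$. As $P$ induces inner automorphisms and centralizes $U_i$, it centralizes $Z_i$. By $(i)$, $U=Z_1\times Z_2$, and so $q=p^f=p$.
\end{proof}

We now assume Hypothesis \ref{hyp}. We take $J$, $t$, $A$, $B$ and $n$ from Lemma \ref{components} and set $C=C_G(t)$.

In Case I, every non-trivial $p$-subgroup of $H$ has its normalizer in $H$. In Case II, a long root element fixes just one coset of $H$, so every subgroup of $H$ containing such an element has its normalizer in $H$. In both cases $H$ contains a Sylow $p$-subgroup of $G$. The hypothesis passes to $O^p(G)$ and $H\cap O^p(G)$, and it is enough to prove Theorem \ref{main} for this pair. So we assume that $G=O^p(G)$.

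\begin{lemma}\label{caseI}
In Case I, $C\leq H$.
\end{lemma}

\begin{proof}
Otherwise $C_H(t)$ is strongly $p$-embedded in $C$. By Lemma \ref{factors}, $n\leq2$ and $p\nmid|B|$. Since $p$ divides $|\PSL_2(q)|$, Lemma \ref{components} shows that $n=2$, that $B=1$, and that $L$ is one of the groups in condition $(iv)$ of Case I. So $\SL_2(q)$ has non-cyclic Sylow $p$-subgroups, and $p$ divides $q$.

Now $H$ controls $p$-fusion in $G=O^p(G)$, so $H=O^p(H)$ by the Focal Subgroup Theorem. For each of these groups $L$, the outer automorphism group is an extension of a $2$-group by an abelian group. Hence $p\nmid|H:L|$, and all the $p$-elements of $C_H(t)$ lie in $A$. This contradicts Lemma \ref{factors} $(iv)$.
\end{proof}

\begin{lemma}\label{caseII}
In Case II, $C\leq H$.
\end{lemma}

\begin{proof}
The $p$-elements of $C_H(t)$ lie in $AB$. A Sylow $p$-subgroup $T$ of $AB$ has the long root subgroup $T\cap J$ in its centre. So $T\in\syl_p(C)$, and $H$ contains the normalizer of every subgroup of $T$ which contains $\mathbf Z(T)$. By the Alperin--Goldschmidt Fusion Theorem,
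\begin{equation}\label{fusion}
N_C(R)=C_C(R)\,(N_C(R)\cap H)\quad\text{for every $p$-subgroup $R$ of $AB$.}
\end{equation}

Suppose that $C\nleq H$. Choose a $p$-subgroup $R$ of $AB$, possibly trivial, of maximal order such that $N:=N_C(R)\nleq H$. Then $R$ contains no long root element. In particular it is not a Sylow subgroup of $AB$. The maximal choice now shows that $(N\cap H)/R$ is strongly $p$-embedded in $N/R$. Set $N_0=O^{p'}(N)$. By a Frattini argument, $K:=(N_0\cap H)/R$ is strongly $p$-embedded in $N_0/R$.

Suppose first that $R\leq B$. We apply Lemma \ref{factors} to $K$ and $AR/R\cong A$. By part $(ii)$, $p\nmid|N_B(R):R|$, and so $R\in\syl_p(B)$. Thus $B$ contains no long root element, and $n\geq2$ by Lemma \ref{components} $(iii)$. As $q>p$, this contradicts Lemma \ref{factors} $(iii)$ and $(iv)$.

So the projection $R_A$ of $R$ to $A$ is non-trivial. The Sylow $p$-subgroups of $A$ are abelian, so $O^{p'}(N\cap H)$ centralizes $R_A$. By \eqref{fusion}, each element of $N_0\cap H$ acts on $R$ as an element of $O^{p'}(N\cap H)$ does. Therefore $N_0\cap H$ centralizes $R_A$.

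For each $i$ such that $R$ has a non-trivial projection $R_i$ to $J_i$, let $Z_i$ be the unique Sylow $p$-subgroup of $J_i$ containing $R_i$. Let $Z$ be the product of these $Z_i$. Then $Z$ is normalized by $N\cap H$ and centralized by all its $p$-elements, including those of $R$. Take $P$, $c$ and $U$ in $K$ as in Theorem \ref{general}. By Lemma \ref{factors} $(i)$,
\[U=ZR/R\cong Z/(Z\cap R).\]
Each $Z_i$ embeds in $U$, because $R$ contains no long root element.

Let $d$ be the length of the $\gen c$-orbit of one of the $Z_i$. As $c$ centralizes $R_A$, the element $c^d$ centralizes $R_i$. Since $U$ is irreducible, $c^d$ centralizes $U$. Theorem \ref{general} $(i)$ gives $|U|\leq pd$. On the other hand $|U|\geq q$. Also $|U|\geq q^{d-1}$, because $Z\cap R\leq R_A\leq C_Z(c)$. As $q\geq p^2$ and $p\geq3$, we have $\max\{q,q^{d-1}\}>pd$ for every $d\geq1$. This is a contradiction.
\end{proof}

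\section{Identifying $G$}\label{identify}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of Section \ref{centralizer}. The group $L$ has an elementary abelian subgroup of order $p^2$ whose non-trivial elements all have their centralizers in $H$. In Case I we find it in $AB$, and in Case II we take it in a long root subgroup. By coprime action $O_{p'}(G)\leq H$, and so $O_{p'}(G)=1$.

Let $M$ be a minimal subnormal subgroup of $G$. Its order is divisible by $p$, and $H$ contains a Sylow $p$-subgroup of $G$. So $M\cap H$ is a non-trivial subnormal subgroup of $H$, and it contains $L$. It follows that $M$ is unique and that $M=F^*(G)$ is simple. By a Frattini argument, $G=MH$.

By Lemmas \ref{caseI} and \ref{caseII}, $J$ is subnormal in $C_G(t)$. Theorem \ref{classical} shows that $M$ is of Lie type in odd characteristic or is $\mathrm M_{11}$. Suppose that $M\nleq H$. In Case I, the insoluble group $M\cap H$ is strongly $p$-embedded in $M$, contrary to Lemma \ref{known} $(i)$. In Case II, Lemma \ref{known} $(ii)$ gives $O_p(M\cap H)\neq1$, contrary to $F^*(H)=L$. Hence $M\leq H$ and $G=H$.
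\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
We identify the Sylow $p$-subgroups, so that $G$ and $L$ have the same fusion system on a $p$-group $S$. Their centric linking systems are then isomorphic by an isomorphism which is the identity on $S$. This is the theorem of Chermak \cite{Chermak} and Oliver \cite{Oliver}, which Glauberman and Lynd \cite{GL} proved without the classification.

Let $Q$ be the unipotent radical of a proper parabolic subgroup of $L$ containing $N_L(S)$. Then $Q$ is centric and normal in $S$, and both $N_L(Q)$ and $N_G(Q)$ have characteristic $p$. These normalizers are therefore the automorphism groups of $Q$ in the two linking systems. We obtain isomorphisms $N_L(Q)\to N_G(Q)$ which are compatible with inclusions. As $L$ has rank at least three, it is the universal completion of the amalgam of these parabolic subgroups \cite[13.3]{Tits}. So we may assume that $S\leq L\leq G$, with $L$ and $G$ inducing the same fusion on $S$.

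Let $1\neq R\leq S$ be such that $N_S(R)\in\syl_p(N_G(R))$ and $N_G(R)$ has characteristic $p$. Set $Q=O_p(N_G(R))$. Every element of $N_G(R)$ acts on $Q$ as an element of $L$ does, and $C_G(Q)\leq Q$. Hence $N_G(R)\leq L$.

In $(i)$ we apply this to $R=\gen z$ for each long root element $z\in\mathbf Z(S)$. Every long root element is conjugate in $L$ to one of these, and $z^G\cap L=z^L$ because the fusion agrees. So Case II of Hypothesis \ref{hyp} holds with $H=L$. In $(ii)$, every non-trivial $p$-subgroup of $L$ is conjugate in $L$ to such a subgroup $R$, and so has its normalizer in $L$. Then Case I holds with $H=L$. In either case $G=L$ by Theorem \ref{main}.
\end{proof}

\end{document}
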